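# A short proof of the robust Sauer–Spencer theorem, at the asymptotically optimal minimum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen, Böttcher, Kohayakawa and Neve proved a robust version of the Sauer–Spencer theorem using the regularity lemma and a spread blow-up lemma. We give a short proof of the general form of their theorem that uses neither. It works at minimum degree $(\frac{\Delta}{\Delta+1}+\gamma)n$, and it also proves their conjecture that the extension threshold equals $\frac{\Delta}{\Delta+1}$.

## 1. Introduction

Throughout, $G$ and $H$ are graphs on $n$ vertices, and $H$ has at least one edge and maximum degree at most a fixed integer $\Delta$. The random graph $G(p)$ keeps each edge of $G$ independently with probability $p$. Let $m_1(H)\ge1$ be the maximum of $|E(F)|/(|V(F)|-1)$ over subgraphs $F\subseteq H$ with at least two vertices.

A *partial embedding* is an embedding $\varphi$ of an induced subgraph of $H$ into $G$. We identify it with its set of pairs $(x,\varphi(x))$.

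### Previous results

Sauer and Spencer [11] proved that $\delta(G)\ge(1-\frac1{2\Delta})n$ forces a copy of $H$ in $G$. Bollobás and Eldridge [4] and Catlin [6] conjectured that $\delta(G)\ge\frac{\Delta}{\Delta+1}n$ suffices.

Allen, Böttcher, Kohayakawa and Neve [1] defined the *extension threshold* $\delta_{\rm e}(\Delta)$ as the least $\delta$ with the following property. For every $\gamma>0$ there is $\eta>0$ such that, for all large $n$ and all $H$ and $G$ with $\delta(G)\ge(\delta+\gamma)n$, every partial embedding of at most $\eta n$ vertices extends to an embedding of $H$. Their main theorem is the following.

**Theorem A** ([1, Theorem 1.5]). *For all $\Delta$ and $\gamma>0$ there is $C$ such that, if $\delta(G)\ge(\delta_{\rm e}(\Delta)+\gamma)n$ and $p\ge Cn^{-1/m_1(H)}\log n$, then $G(p)$ contains $H$ with high probability.*

They showed that $\delta_{\rm e}(\Delta)\le1-\frac1{2\Delta}$, which gives the robust Sauer–Spencer theorem [1, Theorem 1.3]. They also noted that
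$$\delta_{\rm e}(\Delta)\ge\frac{\Delta}{\Delta+1},\tag{1}$$
and conjectured that equality holds. To see (1), let $\Delta+1$ divide $n$, and delete from $K_n$ all edges inside a set of $\frac n{\Delta+1}+1$ vertices. The resulting graph has minimum degree $\frac{\Delta}{\Delta+1}n-1$ and no $K_{\Delta+1}$-factor.

The proof of Theorem A in [1] uses the regularity lemma, the Hajnal–Szemerédi theorem and a spread blow-up lemma. The last of these is obtained by analysing the proof of the sparse blow-up lemma of [2].

Very recently, Lin and Yang [9] proved the Bollobás–Eldridge–Catlin conjecture for fixed $\Delta$ and large $n$. Their theorem gives one copy of $H$ under the exact degree condition. Its proof also uses the regularity lemma and the blow-up lemma of [2].

### What is new

A random set $R$ is *$q$-spread* if $\mathbb P(A\subseteq R)\le q^{|A|}$ for every fixed set $A$. For a random partial embedding, this is the vertex-spread condition of [10].

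**Theorem 1.** *For all $\Delta\ge1$ and $\gamma>0$ there are $\eta>0$ and $K\ge1$ such that the following holds for large $n$. Suppose that $\delta(G)\ge(\frac{\Delta}{\Delta+1}+\gamma)n$, and let $\varphi_0$ be a partial embedding of at most $\eta n$ vertices. Then there is a random embedding $\varphi\supseteq\varphi_0$ of $H$ into $G$ such that $\varphi\setminus\varphi_0$ is $(K/n)$-spread.*

**Corollary 2.** *For all $\Delta\ge1$ and $\gamma>0$ there is $C$ such that, if $\delta(G)\ge(\frac{\Delta}{\Delta+1}+\gamma)n$ and $p\ge Cn^{-1/m_1(H)}\log n$, then $G(p)$ contains $H$ with high probability.*

By (1), Corollary 2 implies Theorem A in full. It also implies [1, Theorem 1.3], since $1-\frac1{2\Delta}\ge\frac{\Delta}{\Delta+1}$. Finally, Theorem 1 and (1) give $\delta_{\rm e}(\Delta)=\frac{\Delta}{\Delta+1}$.

Our main contribution is the simplicity of the proof. Theorem 1 is proved in Sections 3 and 4 from Brouwer's fixed point theorem and the inequalities of Chernoff and Azuma. No regularity lemma, blow-up lemma or earlier embedding theorem is used. As in [1], the passage to $G(p)$ uses the general threshold theorem of Frankston, Kahn, Narayanan and Park [7].

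Section 5 gives an independent half-page argument for readers who want only [1, Theorem 1.3].

### Sources of the ideas

Lin and Yang [9, Lemma 3.1] use a greedy algorithm in random order, with noisy weights tuned by Brouwer's theorem, to find a balanced homomorphism from $H$ to a reduced graph of bounded order. Section 3 uses the same mechanism. The new point is that it can be run injectively on $G$ itself, with one price for each vertex. This removes the regularity method and makes spread immediate.

The vertex swaps in Sections 4 and 5 go back to [11]. Preparing movable vertices in advance is an absorption technique that appears in [5] and [9]. The calculation proving Corollary 2 is known [1, 8, 10] and is included for completeness.

## 2. Spread, and the proof of Corollary 2

We use four elementary facts.

* **(S1)** Any subset of a $q$-spread set is $q$-spread. Conditioning a $q$-spread set on an event of probability at least $1/2$ gives a $2q$-spread set.
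* **(S2)** Suppose that $R$ is $q$-spread, and that $R'$ is $q'$-spread conditionally on each outcome of the experiment producing $R$. Then $R\cup R'$ is $(q+q')$-spread. To see this, sum over the ways to split $A$ between $R$ and $R'$.
* **(S3)** If the values of a map are chosen in a fixed order, each uniformly from at least $s$ options given the past, then the map is $(1/s)$-spread.
* **(S4)** A uniformly random bijection between two $m$-sets is $(e/m)$-spread, because $m!/(m-t)!\ge(m!)^{t/m}\ge(m/e)^t$.

**Theorem B** ([7, Theorem 1.6], in the form of [10, Theorem 1.2]). *There is an absolute constant $C_0$ with the following property. Let $\mathcal F$ be a family of subsets of a finite set $Z$, and suppose that some random member of $\mathcal F$ is $q$-spread. Keep each element of $Z$ independently with probability $p\ge\min\{1,C_0q\log|Z|\}$. Then the kept set contains a member of $\mathcal F$ with probability $1-o(1)$ as $|Z|\to\infty$.*

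**Proof of Corollary 2.** Take $\varphi$ from Theorem 1 with $\varphi_0=\emptyset$. Let $F\subseteq E(G)$ be a nonempty edge set, spanning $s$ vertices and forming $r$ components. We bound $\mathbb P(F\subseteq\varphi(E(H)))$, so we may assume that $F$ embeds into $H$. Then $|F|\le m_1(H)(s-r)$. Also $s\le2(s-r)$, as each component has at least two vertices.

There are at most $n^r\Delta^{s-r}$ embeddings of $F$ into $H$: place one root in each component and then follow spanning trees. If $F\subseteq\varphi(E(H))$, then $\varphi$ contains the inverse of one of these embeddings. Hence, for $n\ge K^2\Delta$,
$$\mathbb P\bigl(F\subseteq\varphi(E(H))\bigr)\le n^r\Delta^{s-r}\Bigl(\frac Kn\Bigr)^s\le\Bigl(\frac{K^2\Delta}{n}\Bigr)^{s-r}\le\bigl(K^2\Delta\,n^{-1/m_1(H)}\bigr)^{|F|}.$$
Apply Theorem B with $Z=E(G)$ and with $\mathcal F$ the family of edge sets of copies of $H$. Since $n/2\le|Z|\le n^2$, we may take $C=2C_0K^2\Delta$. ∎

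## 3. Embedding almost all of $H$

In Sections 3 and 4 we assume that $0<\gamma<1$, that $\delta(G)\ge(\frac{\Delta}{\Delta+1}+\gamma)n$, and that $n$ is large in terms of all constants. Every vertex of $G$ then has at most
$$D:=\frac{(1-\gamma)n}{\Delta+1}$$
non-neighbours, counting itself. Write $\Gamma(T)$ for the common neighbourhood of $T\subseteq V(G)$, with $\Gamma(\emptyset)=V(G)$. Thus
$$|V(G)\setminus\Gamma(T)|\le|T|D,\qquad\text{and so}\qquad|\Gamma(T)|\ge\gamma n\ \text{ if }|T|\le\Delta+1.\tag{2}$$

Given a partial embedding, a vertex of $G$ is *vacant* if it is not in the image. It is *available* for an unembedded vertex $x$ if it is vacant and adjacent to the images of all embedded neighbours of $x$. We write $N(x)$ and $N[x]$ for the open and closed neighbourhoods of $x$ in $H$.

**Lemma 3.** *For every $\xi\in(0,1)$ there is $k=k(\gamma,\xi)$ such that the following holds for large $n$. Let $\sigma$ be a partial embedding whose domain $S$ satisfies $(\Delta+1)|S|\le\gamma n/2$. Then there is a random partial embedding $\psi\supseteq\sigma$ that leaves at most $4\xi n$ vertices vacant, such that $\psi\setminus\sigma$ is $(2k^2/n)$-spread.*

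The idea is to let each vertex of $H$ take a cheap available vertex of $G$. We choose prices so that cheap vertices stay vacant with probability at least $\xi$, and the others with probability at most $\xi$. The degree condition shows that a large set of cheap vertices would be almost completely filled. So there are few cheap vertices.

**Proof.** Put $c=\gamma\xi^2/4$ and $k=\lceil c^{-2}\rceil$. Then $1/k\le c$ and $e^{-k}\le e^{-ck}\le c$.

**The process.** Fix prices $\theta\in[0,k]^{V(G)}$. Start from $\sigma$ and perform $kn$ rounds. In each round draw, independently and uniformly,
$$x\in V(H),\qquad v_1,\dots,v_k\in V(G),\qquad\zeta_1,\dots,\zeta_k\in[0,1].$$
If $x$ is unembedded and some $v_i$ is available for $x$, embed $x$ at the available $v_i$ that minimises $\theta(v_i)+\zeta_i$. (Ties have probability zero.) Otherwise do nothing. Let $\psi$ be the final partial embedding.

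A given pair $(x,v)$ is offered in a given round with probability at most $k/n^2$, and different pairs are added in different rounds. A union bound over the choice of these rounds gives
$$\mathbb P(A\subseteq\psi\setminus\sigma)\le(kn)^{|A|}(k/n^2)^{|A|}=(k^2/n)^{|A|}.$$
By Markov's inequality and (S1), it now suffices to find prices for which the expected number of vacant vertices at the end is at most $2\xi n$.

**Concentration.** For a fixed $L\subseteq V(G)$, let $Z_L$ count the vertices of $L$ that are vacant at the end. We claim that, uniformly in $L$ and $\theta$,
$$\mathbb P(Z_L\le\mathbb EZ_L-cn)\le e^{-\Omega(n)}.\tag{3}$$

Run one round from two states $\psi_1,\psi_2$ using the same draws, and let $d=|\psi_1\triangle\psi_2|$ be their distance. The two runs act identically unless some $(y,w)\in\psi_1\triangle\psi_2$ has $x\in N[y]$ or $w\in\{v_1,\dots,v_k\}$. This has probability at most $(\Delta+1+k)d/n$, and in that case the distance grows by at most $2$. So the expected distance grows by a factor of at most $1+2(\Delta+1+k)/n$ per round. Over the whole process it grows by a factor of at most $\Lambda:=e^{2k(\Delta+1+k)}$.

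Two different draws in one round lead to states at distance at most $2$. The values of $Z_L$ at two final states differ by at most their distance. Hence the Doob martingale of $Z_L$, revealed round by round, has increments of absolute value at most $2\Lambda$. Azuma's inequality [3] bounds the probability in (3) by $\exp(-c^2n/(8k\Lambda^2))$.

**Choosing the prices.** Let $u_\theta(v)$ be the probability that $v$ is vacant at the end. For a fixed $\theta$ there are almost surely no ties, and then a sufficiently small change in $\theta$ does not change the run. By bounded convergence, $u_\theta(v)$ is continuous in $\theta$.

Consider the map from the cube $[0,k]^{V(G)}$ to itself that replaces each $\theta(v)$ by the point of $[0,k]$ nearest to $\theta(v)+\xi-u_\theta(v)$. It is continuous, so by Brouwer's theorem it has a fixed point. We use this fixed point $\theta$ from now on. It satisfies
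$$u_\theta(v)>\xi\ \Longrightarrow\ \theta(v)=0,\qquad\qquad u_\theta(v)<\xi\ \Longrightarrow\ \theta(v)=k.$$

Choose $j\in\{0,\dots,k-1\}$ such that at most $n/k\le cn$ vertices have price in $(j,j+1]$. Let $U=\{v:\theta(v)\le j\}$. Then
$$u_\theta\ge\xi\ \text{ on }U,\qquad\qquad u_\theta\le\xi\ \text{ outside }U.\tag{4}$$
If $|U|\le\xi n$, then the expected number of vacant vertices is at most $2\xi n$, and we are done.

**There are few cheap vertices.** Suppose for a contradiction that $|U|>\xi n$. Let $Y$ count the vertices of $V(H)\setminus S$ that receive an image of price at most $j+1$. By (4), and since $\xi^2\ge4c$,
$$\mathbb EY\le(1-\xi)|U|+cn\le|U|-3cn.\tag{5}$$

For a lower bound, continue the sequence of draws $x$ indefinitely and order $V(H)\setminus S$ by first appearance. This order is uniformly random. Put the vertices of $S$ in front of it. Call $x\notin S$ *early* if at most $a$ of its neighbours precede it, where
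$$a=\min\Bigl\{\Delta,\ \Bigl\lfloor\frac{(1-\gamma/2)|U|}{D}\Bigr\rfloor\Bigr\}.$$

*The expected number of early vertices is at least $|U|$.* If $a=\Delta$, then all $n-|S|$ vertices outside $S$ are early, and $|U|\le n-|S|$ because $U$ avoids $\sigma(S)$ by (4). Suppose instead that $a<\Delta$. At least $(1-\gamma/2)n$ vertices $x$ satisfy $N[x]\cap S=\emptyset$. For each of them, the number of preceding neighbours is uniform on $\{0,\dots,\deg x\}$. So the expected number of early vertices is at least
$$(1-\gamma/2)n\cdot\frac{a+1}{\Delta+1}\ \ge\ \frac{(1-\gamma/2)^2}{1-\gamma}\,|U|\ \ge\ |U|.$$

*Almost all early vertices are counted by $Y$.* If $|T|\le a$, then (2) gives $|U\cap\Gamma(T)|\ge|U|-aD\ge\gamma|U|/2$. By (4), the expected number of vacant vertices in $U\cap\Gamma(T)$ at the end is at least $\gamma\xi^2n/2=2cn$. Let $\mathcal E$ be the event that each of these sets has at least $cn$ vacant vertices at the end, and hence at all times. There are at most $(n+1)^\Delta$ choices of $T$, so $\mathbb P(\mathcal E)=1-o(1)$ by (3).

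On $\mathcal E$, an early vertex $x$ that is drawn during the process has at least $cn$ available vertices in $U$ at its first draw. If one of them is among that round's $v_1,\dots,v_k$, then $x$ receives an image of price at most $j+1$. So if $x$ is early but is not counted by $Y$, one of the following events occurs.

1. The event $\mathcal E$ fails. This has probability $o(1)$.
2. The vertex $x$ is not drawn in the $kn$ rounds. This has probability at most $e^{-k}\le c$.
3. At the first draw of $x$, at least $cn$ vertices of $U$ are available for it, but $v_1,\dots,v_k$ miss them all. The $v_i$ are independent of $x$ and of the past, so this has probability at most $(1-c)^k\le c$.

Summing over $x$ gives $\mathbb EY\ge|U|-(2c+o(1))n$. This contradicts (5). ∎

## 4. Proof of Theorem 1

Put
$$\eta=\frac{\gamma}{6(\Delta+1)^2},\qquad\beta=\frac\eta3\Bigl(\frac\gamma2\Bigr)^{\Delta+1},\qquad m=\lceil\beta n\rceil.$$
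Let $S_0$ be the domain of $\varphi_0$. Choose a set $B\subseteq V(H)$ of $\lceil\eta n\rceil$ vertices whose closed neighbourhoods are disjoint from one another and from $S_0$. A greedy choice works, since each vertex of $S_0$, and each vertex already chosen, excludes at most $(\Delta+1)^2$ candidates. Let $S=S_0\cup\bigcup_{b\in B}N[b]$. Then
$$(\Delta+1)|S|\le3(\Delta+1)^2\eta n=\gamma n/2.$$

**Step 1: prepare movable vertices.** Starting from $\varphi_0$, embed the sets $N[b]$ one after another in a fixed order, beginning each with $b$. Send each vertex to a uniformly random available vertex. Call the result $\sigma$. By (2) there are always at least $\gamma n-|S|\ge\gamma n/2$ options, so $\sigma\setminus\varphi_0$ is $\frac2{\gamma n}$-spread by (S3).

Let $v\in V(G)$ and let $T\subseteq V(G)$ with $|T|\le\Delta$. Call $b\in B$ an *absorber* for $(T,v)$ if
$$\sigma(b)\in\Gamma(T)\qquad\text{and}\qquad\sigma(N(b))\subseteq\Gamma(\{v\}).$$
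The vertex $b$ is embedded before all of its neighbours. So by (2) it lands in $\Gamma(T)$ with probability at least $\gamma/2$. Each vertex of $N(b)$ has at most $\Delta$ embedded neighbours at its turn. Applying (2) to their images together with $v$ shows that it lands in $\Gamma(\{v\})$ with probability at least $\gamma/2$.

These bounds hold conditionally on any history. So the number of absorbers for $(T,v)$ stochastically dominates $\mathrm{Bin}(|B|,(\gamma/2)^{\Delta+1})$, which has mean at least $3\beta n$. By Chernoff's inequality [3] and a union bound over at most $(n+1)^{\Delta+1}$ pairs, with probability $1-o(1)$ every pair $(T,v)$ has at least $2m$ absorbers. Condition on this event. By (S1), $\sigma\setminus\varphi_0$ is now $\frac4{\gamma n}$-spread.

**Step 2: embed all but $m$ vertices.** Given $\sigma$, apply Lemma 3 with $\xi=\beta/4$. If necessary, delete pairs outside $\sigma$ until exactly $m$ vertices are unembedded. This gives $\psi\supseteq\sigma$ such that $\psi\setminus\sigma$ is $(2k^2/n)$-spread conditionally on $\sigma$. Let $X$ be the set of unembedded vertices and $W$ the set of vacant vertices, so that $|X|=|W|=m$.

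**Step 3: absorb the rest.** Choose a uniformly random bijection $\pi:X\to W$. Treat the vertices $x\in X$ in a fixed order, as follows. Let $T$ be the set of images of the currently embedded neighbours of $x$. Choose $b=f(x)$ uniformly among the absorbers for $(T,\pi(x))$ that have not been chosen before; there are at least $m$ of them. Move $b$ to $\pi(x)$, and embed $x$ at the freed vertex $\sigma(b)$.

The neighbours of $b$ lie in $S\setminus B$. Hence they never move, and $x$ is not one of them. By the definition of an absorber, each operation therefore yields a partial embedding. We end with an embedding $\varphi\supseteq\varphi_0$ of all of $H$.

**Spread.** Fix the outcome of Steps 1 and 2, and let $\rho$ be the set of $2m$ pairs created in Step 3. Let $A$ satisfy $\mathbb P(A\subseteq\rho)>0$. Each pair of $A$ is associated with one $b\in B$: it has the form $(x,\sigma(b))$ with $x\in X$, or the form $(b,v)$ with $v\in W$. Each $b$ has at most one pair of each form. Suppose that $s$ vertices of $B$ have two pairs and $t$ have one, so that $|A|=2s+t$.

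If $b$ has both pairs $(x,\sigma(b))$ and $(b,v)$, then $A\subseteq\rho$ forces $\pi(x)=v$. By (S4), these $s$ distinct conditions on $\pi$ hold with probability at most $(e/m)^s$.

Now condition on $\pi$. A pair $(x,\sigma(b))$ forces $f(x)=b$, and a pair $(b,v)$ forces $f(\pi^{-1}(v))=b$. So $f$ must contain at least $s+t$ specified pairs. By (S3), this has probability at most $m^{-(s+t)}$. Therefore
$$\mathbb P(A\subseteq\rho)\le(e/m)^s\,m^{-(s+t)}\le(e/m)^{|A|}.$$

Finally, $\varphi\setminus\varphi_0\subseteq(\sigma\setminus\varphi_0)\cup(\psi\setminus\sigma)\cup\rho$. By (S1) and (S2), the theorem holds with $K=4/\gamma+2k^2+e/\beta$. ∎

## 5. A shortcut at the Sauer–Spencer degree

This section is not needed for Theorem A. Under the degree condition of [1, Theorem 1.3], the following proposition can replace Theorem 1 in the argument of Section 2.

**Proposition 4.** *If $0<\gamma<1$ and $\delta(G)\ge(1-\frac1{2\Delta}+\gamma)n$, then $H$ embeds into $G$, and a uniformly random embedding is $(e\gamma^{-1/\gamma}/n)$-spread.*

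**Proof.** Given any bijection $\varphi:V(H)\to V(G)$, call $y$ a *partner* of $x$ if $\varphi(y)$ is adjacent to all of $\varphi(N(x))$ and $\varphi(x)$ is adjacent to all of $\varphi(N(y))$. We allow $y=x$. Each of the two conditions excludes at most $\Delta(\frac1{2\Delta}-\gamma)n$ vertices $y$, so every $x$ has at least $2\gamma n$ partners. Swapping the images of $x$ and a partner $y$ sends all edges at $x$ or $y$ to edges of $G$, and affects no other edge.

Start from any of the $n!$ bijections and, in a fixed order, swap each vertex of $H$ with one of its current partners. The result is an embedding. Together with the sequence of partners, it determines the starting bijection. So the number $M$ of embeddings satisfies $Mn^n\ge n!\,(2\gamma n)^n$, and hence $M\ge\gamma^nn!$.

For a partial map $A$, let $M(A)$ count the embeddings that contain $A$. If $|A|>\gamma n$, then by (S4),
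$$M(A)/M\le\gamma^{-n}(e/n)^{|A|}\le(e\gamma^{-1/\gamma}/n)^{|A|}.$$

Now let $|A|\le\gamma n$ and $(x,v)\in A$, and put $A'=A\setminus\{(x,v)\}$. In any embedding containing $A$, we can swap $x$ with any of at least $\gamma n$ partners outside the domain of $A'$. The result is an embedding containing $A'$. It determines the partner, which is the vertex now at $v$, and hence it determines the original embedding. Thus $M(A)\le M(A')/(\gamma n)$. By induction,
$$M(A)/M\le(\gamma n)^{-|A|}\le(e\gamma^{-1/\gamma}/n)^{|A|}.\qquad∎$$
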